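\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cj}[2]{{}^{#1}{#2}}
\newcommand{\ab}{\bar a}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[The Burnside problem for simple closed curves]{Simple closed curves,
Engel relations and the Burnside problem of exponent three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact orientable surface, we decide whether the quotient of the
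fundamental group by the cubes of the simple closed curves is finite. For a
closed surface it is finite if and only if the genus is not three.

We also compute the order of this group for closed surfaces. It is the largest
quotient of exponent three when the genus is prime to three, and it is a
proper central extension of that quotient in genus $6,9,12,\dots$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Groups defined by power relations are among the oldest objects of
combinatorial group theory. In 1902 Burnside asked whether a finitely generated
group satisfying the law $x^n=1$ must be finite, and he showed that it must
when $n=3$ \cite{Bu}. Thirty years later, Levi and van der Waerden determined
the free groups of exponent three \cite{LW}. Their arguments use the law for
arbitrary words in the generators.

The fundamental group of a surface has a distinguished and very sparse set of
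conjugacy classes, namely those of the simple closed curves. It is natural to
impose the power relation on these classes alone. Let $\Sigma=\Sigma_{g,p}$ be
a compact, connected, oriented surface of genus $g$ with $p$ boundary
components, and let $\pi=\pi_1(\Sigma)$. We write $\Sigma_g$ when $p=0$. Define
$$B(\Sigma,n):=\pi\big/\langle\!\langle\,\gamma^n:\gamma
\text{ is a simple closed curve}\,\rangle\!\rangle .$$
Separating curves and boundary curves are included.

Let us recall where these groups come from. Kisin and McMullen asked whether a
linear representation of $\pi$ must have finite image if every simple closed
curve has finite order. Koberda and Santharoubane gave counterexamples, using
quantum representations of mapping class groups \cite{KS}. Their work shows
that for $g\ge2$ the group $B(\Sigma_g,n)$ is infinite for infinitely many $n$.
Funar and Lochak went on to study the profinite completions of these
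Burnside-type groups \cite{FL}. For punctured surfaces and free groups,
Malestein and Putman constructed finite covers whose homology is not spanned by
lifts of simple closed curves, and they obtained further infinite quotients
\cite{MP}. Bou-Rabee and Hooper proved that the free group of rank two modulo
the $n$th powers of its primitive elements is finite exactly when $n\le3$
\cite{BH}. The parallel question for powers of Dehn twists was studied by
Humphries \cite{Hu}.

\begin{ex}
\
\begin{enumerate}
\item If $g\ge1$, then $B(\Sigma,2)=H_1(\Sigma;\Z/2)$. This follows from
Lemma~\ref{lm:abelian} below.
\item The group $B(\Sigma_{1,1},3)$ is the Heisenberg group of order $27$.
\item The group $B(\Sigma_{0,3},3)$ is the Euclidean $(3,3,3)$ triangle group,
which is infinite.
\end{enumerate}
\end{ex}

Thus three is the first exponent at which there is something to decide. A
closed surface of large genus contains many one-holed tori and many pairs of
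pants, and the last two examples point in opposite directions. Denote by
$\pi^3$ the subgroup generated by all cubes.

\begin{prob}[Burnside problem for simple closed curves, exponent three]
For which surfaces is $B(\Sigma,3)$ finite? For a closed surface, is it equal
to $\pi/\pi^3$?
\end{prob}

To our knowledge, neither question has been answered for any closed surface of
genus at least three. Our main theorem answers both.

\begin{thm}\label{thm:closed}
Let $g\ge2$ and $B=B(\Sigma_g,3)$.
\begin{description}
\item[(1)] If $3\nmid g$, then $B=\pi/\pi^3$. This group has order
$3^{\binom{2g+1}{3}-1}$.
\item[(2)] If $3\mid g$ and $g\ge6$, then $B$ is a finite group of nilpotency
class four. It is a central extension of $\pi/\pi^3$ by
$(\Z/3)^{\binom{2g}{2}-2}$, and it has order
$3^{\binom{2g+1}{3}+\binom{2g}{2}-3}$.
\item[(3)] If $g=3$, then $B$ is infinite and virtually nilpotent.
\end{description}
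\end{thm}

Note that the answer is not monotone in the genus. The infinite group in genus
three also accounts for all the infinite cases among surfaces with boundary.

\begin{thm}\label{thm:all}
The group $B(\Sigma_{g,p},3)$ is finite if and only if $g\ge4$ or $g+p\le2$. It
is virtually nilpotent whenever $g\ge1$.
\end{thm}

These theorems have the following consequence for the homology of covers. By a
\emph{lift} of a curve we mean a component of its preimage.

\begin{crl}\label{crl:cover}
If $g\ne3$, then the rational first homology of every finite regular cover of
$\Sigma_g$ with deck group of exponent three is spanned by lifts of simple
closed curves. The surface $\Sigma_3$ has such a cover, of degree $3^7$, in
which these lifts span a subspace of codimension at least $54$.
\end{crl}

The finiteness comes from a more general statement, which does not involve
torsion. If two simple loops meet once, then the cube relations force them to
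generate a group of nilpotency class at most two. We call a quotient of $\pi$
with this last property an \emph{Engel quotient} (see
Definition~\ref{df:engel}).

\begin{thm}\label{thm:engel}
If $g\ge1$, then every Engel quotient of $\pi_1(\Sigma_{g,p})$ is solvable. If
$g\ge4$, then every Engel quotient is nilpotent. The group $\pi_1(\Sigma_3)$ has
an Engel quotient which is not nilpotent.
\end{thm}

Our method depends on the Engel relation, which fails for larger exponents. We
prove nothing here about $n\ge4$, and it would be interesting to know whether
$B(\Sigma_g,4)$ is finite for large $g$.

\subsection{Organization of the paper}

Section~\ref{sec:handles} contains the surface topology that we need. In
Section~\ref{sec:solv} we show that each handle commutes with the rest of the
surface modulo a nilpotent normal subgroup. In Section~\ref{sec:nilp} we use
four handles to pass from solvability to nilpotence. The infinite group in
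genus three is constructed in Section~\ref{sec:three}. In
Section~\ref{sec:order} we compute the orders and complete the proofs of the
results stated above.

\section{Handles and Engel quotients}\label{sec:handles}

We write $\cj yx=yxy^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. The lower and upper
central series of a group $G$ are denoted by $\gamma_kG$ and $Z_k(G)$.
Throughout Sections~\ref{sec:handles}--\ref{sec:nilp} we assume $g\ge1$.

\subsection{Standard systems of generators}

The usual picture of $\Sigma$ gives generators
$a_1,b_1,\dots,a_g,b_g,x_1,\dots,x_p$ of $\pi$ with the single relation
$$z_1\cdots z_g\,x_1\cdots x_p=1,\qquad\text{where }\
z_i=[a_i,b_i]=a_i\ab_i\ \text{ and }\ \ab_i=b_ia_i^{-1}b_i^{-1}.$$

\begin{df}
A \emph{standard system} is the image of these generators under an automorphism
of $\pi$ induced by an orientation-preserving homeomorphism and a choice of
base path. A \emph{handle} is a pair $(a,b)$ which occurs as the pair
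$(a_1,b_1)$ of some standard system.
\end{df}

The following moves take standard systems to standard systems. Generators which
are not mentioned stay fixed.
\begin{description}
\item[(M1)] Replace $(a_i,b_i)$ by $(a_i,b_ia_i)$ or by $(a_ib_i,b_i)$.
\item[(M2)] Replace $(a_i,b_i,a_{i+1},b_{i+1})$ by
$(\cj{z_i}{a_{i+1}},\cj{z_i}{b_{i+1}},a_i,b_i)$.
\item[(M3)] For $c=\ab_1a_2$, replace $(b_1,a_2,b_2)$ by
$(cb_1,\cj c{a_2},b_2c^{-1})$. This move fixes $\ab_2$.
\item[(M4)] For $c=\ab_1z_2$, replace $(b_1,a_2,b_2)$ by
$(cb_1,\cj c{a_2},\cj c{b_2})$.
\item[(M5)] For $c=z_gx_1\cdots x_j$, conjugate $a_g,b_g,x_1,\dots,x_j$ by $c$.
\end{description}
The move (M2) interchanges two handles. The moves (M1) are the Dehn twists
about $a_i$ and $b_i$, and the other three are the Dehn twists about $c$. By
(M2) and its inverse, one pair $(a_i,b_i)$, or two consecutive pairs, can be
carried unchanged to any position. In particular, each $(a_i,b_i)$ is a handle.

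Given a standard system, we abbreviate $a=a_1$, $b=b_1$, $\ab=\ab_1$, $z=z_1$,
and we put
$$T=\gen{a,b},\qquad F=\gen{a_2,b_2,\dots,a_g,b_g,x_1,\dots,x_p},\qquad
M=\gen{\cj w{\ab}:w\in F}.$$
Thus $M$ is the normal closure of $\ab$ in $\gen{\ab,F}$.

\subsection{Sliding a handle}

\begin{lm}\label{lm:slide}
Let $\mathcal Y$ be the set of all $y\in\gen{\ab,F}$ such that $(a,yb)$ is a
handle.
\begin{enumerate}
\item Every coset $wM$ with $w\in F$ meets $\mathcal Y$.
\item The elements $\cj y{\ab}$ with $y\in\mathcal Y$ generate $M$.
\end{enumerate}
\end{lm}

\begin{proof}
Cut $\Sigma$ along $a$. The resulting surface $\Sigma'$ has fundamental group
$\gen{\ab,F}$, and $b$ becomes an embedded arc from the base point to the
opposite copy $C$ of $a$. Every arc $\eta$ with the same endpoints is homotopic
to $yb$ for some $y\in\gen{\ab,F}$. The loop which runs along $\eta$, around
$C$, and back is $m_\eta=\cj y{\ab}$. If $\eta$ is embedded, then some
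homeomorphism of $\Sigma'$ fixing the boundary takes $b$ to $\eta$
\cite[\S1.3]{FM}, and so $y\in\mathcal Y$.

Suppose that $\eta$ is in general position and is not embedded. Let $P$ be the
last double point met along $\eta$. Push the earlier strand through $P$ along
the final segment of $\eta$ and across the hole $C$. This gives an arc $\eta'$
with one double point fewer, and $\eta\simeq m_\delta^{\pm1}\eta'$. Here
$\delta$ follows $\eta$ until it first reaches $P$, and then follows the final
segment. The arc $\delta$ also has fewer double points than $\eta$. Since
$m_\delta\in M$ and $m_\eta=m_\delta^{\pm1}m_{\eta'}m_\delta^{\mp1}$, both
statements follow by induction on the number of double points.
\end{proof}

\subsection{Engel quotients}

\begin{df}\label{df:engel}
A quotient $G$ of $\pi$ is an \emph{Engel quotient} if, for every handle
$(a,b)$, the image of $[a,b]$ commutes with the images of $a$ and $b$.
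\end{df}

We use the same letters for elements and subgroups of $\pi$ and for their
images in $G$.

\begin{lm}\label{lm:cubes}
The group $B(\Sigma,3)$ is an Engel quotient, and in it $|T|\le27$.
\end{lm}

\begin{proof}
The curves $a$, $b$, $ab$ and $ab^{-1}$ are simple. Since $b^3=1$, the relations
$(ab)^3=(ab^{-1})^3=1$ read
$a\cdot\cj ba\cdot\cj{b^2}a=a\cdot\cj{b^2}a\cdot\cj ba=1$. Hence $\cj ba$
commutes with $\cj{b^2}a$. It follows that $a$ commutes with $\cj ba$, and so
with $z$. By symmetry $b$ commutes with $z$, and then $z^3=[a^3,b]=1$.
\end{proof}

For $s\in T$ put $A(s)=[\gen s,F]$. This is a normal subgroup of $\gen{s,F}$.
It is generated by the $\gen s$-conjugates of the elements $s^{-1}\cdot\cj ws$
with $w\in F$, and also by those of the elements $\cj ws\cdot s^{-1}$.

\begin{lm}\label{lm:basic}
In an Engel quotient the following hold.
\begin{enumerate}
\item For every $w\in F$ the element $\cj wa$ centralizes $M$.
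\item We have $b^{-1}A(a)\,b\subseteq A(\ab)$.
\end{enumerate}
\end{lm}

\begin{proof}
For $y\in\mathcal Y$ the element $a$ commutes with $[a,yb]=a\cdot\cj y{\ab}$. By
Lemma~\ref{lm:slide}(2) it centralizes $M$. Since $F$ normalizes $M$, this
proves (1).

Given $w\in F$, choose $y\in\mathcal Y\cap wM$. By (1) we have
$\cj{y^{-1}}a=\cj{w^{-1}}a$. The group $\gen{a,yb}$ has class at most two, so
$\cj{(yb)^{-1}}a\cdot\cj{yb}a=a^2$. That is,
$$b^{-1}\bigl(\cj{w^{-1}}a\bigr)b=a^2\cdot\cj y{\ab}.$$
In particular $b^{-1}ab=a^2\ab$, and this element normalizes $A(\ab)$.
Moreover, $b^{-1}(a^{-1}\cdot\cj{w^{-1}}a)b=\ab^{-1}\cdot\cj y{\ab}$ lies in
$A(\ab)$. This proves (2).
\end{proof}

\begin{lm}\label{lm:abelian}
The group $\pi$ is generated by finitely many subgroups $\gen{a,b}$, where
$(a,b)$ is a handle. A quotient of $\pi$ in which $[a,b]=1$ for every handle is
abelian.
\end{lm}

\begin{proof}
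If $w\in F$ and $y\in\mathcal Y\cap wM$, then $w$ is a product of $yb$, $b^{-1}$
and conjugates of $a^{\pm1}$. Conjugates of handles are handles, and $\pi$ is
finitely generated, so the first statement follows. In the quotient in
question, $a$ commutes with $yb$, with $b$, and with $M$. Hence it commutes with
$w$, and so it is central. Applying (M1), we see that $ab$ is central as well.
The second statement now follows from the first.
\end{proof}

\section{Solvability}\label{sec:solv}

In this section $G$ is an Engel quotient, and a standard system is fixed.
Lemma~\ref{lm:basic}(1) resembles the weak commutativity relations of Sidki
\cite{Si}. We shall apply it to all the simple loops of the first handle at
once.

\subsection{Subgroups attached to primitive vectors}

The moves (M1) generate the mapping class group of the one-holed torus. It maps
onto $\SL_2(\Z)$, and the kernel is generated by conjugation by $z$
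\cite[\S3.6]{FM}. The stabilizer of $(1,0)$ in $\SL_2(\Z)$ is generated by a
move which fixes $a$. Consequently, if a product of these moves takes $a$ to an
element of homology class $u\in\Z^2$, then the image of that element in $G$
depends only on $u$. We denote it by $s(u)$.

The sequence of moves
$$(a,b)\to(ab^{-1},b)\to(ab^{-1},bab^{-1})\to(b^{-1},bab^{-1})$$
shows that $s(1,-1)=ab^{-1}$ and $s(0,-1)=b^{-1}$. Applying it twice gives
$s(-1,0)=\ab$. It follows that
\begin{equation}\label{eq:s}
s(u)s(-u)=z,\qquad\text{and}\qquad s(u)s(v)=s(u+v)\ \text{ if }\det(u,v)=-1.
\end{equation}
Put $A_u=A(s(u))$. We call $u$ and $v$ \emph{adjacent} if $\det(u,v)=\pm1$.

\begin{lm}\label{lm:A}
\
\begin{enumerate}
\item The group $A_u$ is normalized by $F$ and centralized by $A_{-u}$ and
$s(-u)$. The element $z$ acts on it in the same way as $s(u)$.
\item If $\det(u,v)=-1$, then $\cj{s(v)}{A_u}=A_{-u}$.
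\item If $u$ and $v$ are adjacent, then $A_v$ normalizes $A_u$.
\item If $u$ and $v$ are adjacent, then $A_{-u-v}\subseteq A_uA_v$.
\end{enumerate}
\end{lm}

\begin{proof}
The moves (M1) on the first handle fix $F$. So (1) follows from
Lemma~\ref{lm:basic}(1) and Equation~\eqref{eq:s}, and the inclusion
$\subseteq$ in (2) is Lemma~\ref{lm:basic}(2). The same inclusion for
$(-u,-v)$ gives the reverse one, since $s(-v)=s(v)^{-1}z$.

For (3), let $\det(u,v)=-1$ and $w\in F$. Both $s(v)$ and $\cj w{s(v)}$
conjugate $A_u$ onto $A_{-u}$. Therefore $s(v)^{-1}\cdot\cj w{s(v)}$ normalizes
$A_u$, and $\cj w{s(v)}\cdot s(v)^{-1}$ normalizes $A_{-u}$. The
$\gen z$-conjugates of either family generate $A_v$, and $z$ normalizes
$A_{\pm u}$. So $A_v$ normalizes both $A_u$ and $A_{-u}$.

For (4), we may assume that $\det(u,v)=-1$. The identity
$$[w,s(u+v)]=[w,s(u)]\cdot\cj{s(u)}{[w,s(v)]}$$
shows that $A_{u+v}\subseteq\cj{s(u)}{(A_uA_v)}$, because the right side is a
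subgroup normalized by $z$. Since $\det(-u-v,u)=-1$, part (2) gives
$A_{u+v}=\cj{s(u)}{A_{-u-v}}$.
\end{proof}

\subsection{A nilpotent normal subgroup}

\begin{prop}\label{prop:V}
The subgroup $V$ generated by all the $A_u$ is nilpotent and normal in $G$. The
groups $T$ and $F$ commute modulo $V$.
\end{prop}

\begin{proof}
Let $\det(u,v)=-1$. The four groups $A_{\pm u}$, $A_{\pm v}$ normalize one
another. By Lemma~\ref{lm:A}(4) and the Euclidean algorithm, they generate $V$.
The element $s(v)$ normalizes $A_v$ and $A_{-v}$, and it conjugates $A_u$ to
$A_{-u}$. It conjugates $A_{-u}\subseteq A_{-v}A_{u+v}$ into $A_{-v}A_{-u-v}$.
Thus $\cj{s(v)}V\subseteq V$ for every primitive $v$. Since $z$ and $F$
normalize $V$, and $s(v)^{-1}=s(-v)z^{-1}$, the subgroup $V$ is normal. It
contains $[a,F]$ and $[b^{-1},F]$, which gives the last assertion.

For nilpotence, put $X_{uv}=A_u\cap A_v$. We claim that
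\begin{equation}\label{eq:key}
[X_{uv},A_u]\ \text{ is centralized by }A_v\qquad\text{whenever $u$ and $v$
are adjacent.}
\end{equation}
By Lemma~\ref{lm:A}(4) we have $A_u\subseteq A_{v-u}A_{-v}$ and
$A_v\subseteq A_{u-v}A_{-u}$. The group $A_{-v}$ centralizes $X_{uv}$, while
$X_{uv}$ and $A_{v-u}$ normalize each other. Hence
$$[X_{uv},A_u]\subseteq[X_{uv},A_{v-u}]\subseteq A_u\cap A_{v-u}.$$
The last group is centralized by $A_{-u}$ and by $A_{u-v}$. This proves the
claim.

Now let $r=-u-v$ and $N=A_uA_v=A_vA_r=A_rA_u$. The three factors are normal in
$N$. Let $X=A_u\cap A_v\cap A_r$. By \eqref{eq:key}, the group $[X,A_u]$ is
centralized by $A_v$ and by $A_r$, so it is central in $N$. The same holds for
$[X,A_v]$, and therefore $X\subseteq Z_2(N)$. Next, $[X_{uv},A_u]$ is
centralized by $A_v$, and its commutator with $A_r$ lies in $X$. So it lies in
$Z_3(N)$, and by symmetry $X_{uv}\subseteq Z_4(N)$. Finally,
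$[A_u,N]\subseteq X_{uv}X_{ur}$, so $A_u\subseteq Z_5(N)$. The same holds for
$A_v$, and $N$ is nilpotent.

The group $V$ is the product of its nilpotent normal subgroups $A_uA_v$ and
$A_{-u}A_{-v}$. By Fitting's theorem it is nilpotent.
\end{proof}

\begin{crl}\label{crl:solv}
Every Engel quotient is solvable, and $B(\Sigma,3)$ is virtually nilpotent.
\end{crl}

\begin{proof}
The group $TV$ is solvable and normal. By Lemma~\ref{lm:abelian}, the group $G$
is a product of finitely many such subgroups, so it is solvable. The product of
the corresponding groups $V$ is nilpotent. In the case of $B(\Sigma,3)$, the
quotient by this product is generated by finitely many normal subgroups of
order at most $27$, and hence it is finite.
\end{proof}

\section{Nilpotence in genus at least four}\label{sec:nilp}

\subsection{Reduction to affine groups}

We use the following theorem of Robinson and Wehrfritz \cite[15.5.3]{Ro}:
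\emph{a finitely generated solvable group which is not nilpotent has a finite
quotient which is not nilpotent.}

Suppose that some Engel quotient is not nilpotent. By Corollary~\ref{crl:solv}
and this theorem, there is a finite solvable Engel quotient $G$ which is not
nilpotent, but all of whose proper quotients are nilpotent. Such a group has
trivial Frattini subgroup and a unique minimal normal subgroup $E$. Consequently
$E$ is elementary abelian, complemented and self-centralizing, and it contains
every nilpotent normal subgroup.

In other words, $G$ is a group of affine transformations of $E$ which contains
all translations, and its group $G_0\neq1$ of linear parts is irreducible. We
regard $E$ as a vector space over the finite field $k$ of its
$G_0$-endomorphisms.

\begin{lm}\label{lm:lambda}
There is a scalar $\lambda\in k^*$ with $\lambda\ne1$ which is the linear part of
$[a,b]$ for every handle $(a,b)$. In every standard system, the linear parts of
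$T$ and $F$ commute.
\end{lm}

\begin{proof}
The subgroup $V$ of Proposition~\ref{prop:V} lies in $E$, which gives the second
statement. The linear part of $z$ is therefore central in $G_0$, so it is a
scalar. By Lemma~\ref{lm:abelian}, the group $G_0$ is abelian modulo these
scalars. The commutator thus defines an alternating bimultiplicative pairing
$\beta$ on $H_1(\Sigma;\Z)$, under which each pair $(a_i,b_i)$ is orthogonal to
all the other standard generators.

Let $\lambda_i=\beta(a_i,b_i)$. After the move (M3), the classes $b_1-a_1+a_2$
and $b_2+a_1-a_2$ belong to different pairs. Their pairing is
$\lambda_1^{-1}\lambda_2$, so $\lambda_1=\lambda_2$. By (M2) all the $\lambda_i$
have the same value $\lambda$. Hence $\beta(x,y)=\lambda^{x\cdot y}$, where
$x\cdot y$ is the intersection number.

If $\lambda=1$, then $G_0$ consists of scalars and $z$ is a translation. A
nonzero translation commutes with no affine map whose linear part is a scalar
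other than $1$. So either $z=1$, or $T$ consists of translations and again
$z=1$. By Lemma~\ref{lm:abelian} the group $G$ would be abelian, a contradiction.
\end{proof}

\subsection{A common fixed point}

\begin{prop}\label{prop:nilp}
If $g\ge4$, then every Engel quotient is nilpotent.
\end{prop}

\begin{proof}
Otherwise, let $G$ be as above. In a standard system, each $z_i$ has a unique
fixed point $o_i\in E$, and this point is fixed by $a_i$ and $b_i$. We first show
that the vector $\xi=o_3-o_4$ is zero. Elements of $G$ act on vectors through
their linear parts.

For $w\in F$, the map $\cj wa$ has the same linear part as $a$ and fixes
$w(o_1)$. It commutes with $\ab$, which fixes $o_1$. This means that
$(1-\ab)(1-a)(w(o_1)-o_1)=0$. We take $w=z_3$ and $w=z_4$ and subtract. Since
$z_j(o_1)-o_1=(1-\lambda)(o_j-o_1)$ and $\ab$ has linear part $\lambda a^{-1}$,
we obtain
\begin{equation}\label{eq:quad}
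(t-1)(t-\lambda)\,\xi=0
\end{equation}
for $t=a$. The same equation holds for the first generator $t$ of any standard
system with the same $z_3$ and $z_4$.

Write $s_1(u)$ and $s_2(v)$ for the elements of Section~\ref{sec:solv} in the
first and second handles. By (M1) and (M2), Equation~\eqref{eq:quad} holds for
$t=s_1(u)$ and for $t=s_2(v)$. The move (M3) followed by (M1) produces the first
generator $a_1cb_1=z_1a_2b_1$, which has the same linear part as
$s_1(0,1)s_2(1,0)$. By applying moves (M1) beforehand, we see that
\eqref{eq:quad} holds for every product $t=s_1(u)s_2(v)$.

Suppose that $\xi\ne0$. By \eqref{eq:quad}, it is a sum of joint eigenvectors of
$a_1$ and $a_2$ with eigenvalues in $\{1,\lambda\}$. Take a nonzero summand. One
of $a_1,\ab_1$ acts on it by $\lambda$, and so does one of $a_2,\ab_2$. Their
product acts by $\lambda^2$, so \eqref{eq:quad} forces
$\lambda^2\in\{1,\lambda\}$. Thus $\lambda=-1$, and the characteristic is odd.
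Now \eqref{eq:quad} says that $a^2$, $b^{-2}$ and $(ab^{-1})^2$ all fix $\xi$.
This is impossible, since the linear parts satisfy $(ab^{-1})^2=-a^2b^{-2}$.

So $o_3=o_4$ in every standard system. By (M2), all the points $o_i$ of a
standard system coincide; call this point $o$. The move (M5) keeps $o_1$ and
replaces $o_g$ by $c(o_g)$. Hence $z_gx_1\cdots x_j$ fixes $o$ for every $j$. We
conclude that $G$ fixes $o$. But $G$ contains nonzero translations, a
contradiction.
\end{proof}

\section{An infinite group in genus three}\label{sec:three}

With only three handles, the points $o_i$ need not coincide. We construct an
action in which they form an equilateral triangle. As in \cite{KS,BH}, we control
all simple closed curves at once by showing that the conjugacy class of the
representation is invariant under the mapping class group.

\subsection{The affine action}

Let $\zeta=e^{2\pi i/3}$, and let $W=\C^3$ have basis $e_j$ for $j\in\Z/3$. The
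operators $\mathsf a\,e_j=\zeta^je_j$ and $\mathsf b\,e_j=e_{j+1}$ satisfy
$[\mathsf a,\mathsf b]=\zeta$. They define the Schr\"odinger representation of
the Heisenberg group of order $27$. Put
$$\xi=e_0-\zeta^2e_1=(1-\zeta^2\mathsf b)e_0,\qquad
\Xi=\xi\otimes\xi\otimes\xi\in W^{\otimes3},$$
and choose the points
$$o_1=-\zeta\,\Xi,\qquad o_2=\Xi,\qquad o_3=0.$$

\begin{df}
Let $\rho(a_i)$ and $\rho(b_i)$ be the affine transformations of $W^{\otimes3}$
which fix $o_i$, and whose linear parts are $\mathsf a$ and $\mathsf b$ acting on
the $i$th factor.
\end{df}

The map $\rho(z_i)$ is multiplication by $\zeta$ with center $o_i$. The product
$\rho(z_1)\rho(z_2)\rho(z_3)$ is the translation by
$(1-\zeta)(o_1+\zeta o_2+\zeta^2o_3)=0$. Hence $\rho$ is a representation of
$\pi_1(\Sigma_3)$. Its image is infinite, because $\rho(z_1z_2^{-1})$ is a
nonzero translation.

\begin{rem}\label{rem:cyclic}
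Any two nonconstant solutions of $o_1+\zeta o_2+\zeta^2o_3=0$ on the line
$\C\,\Xi$ differ by a translation and a scaling. So a cyclic permutation of the
three handles does not change the conjugacy class of $\rho$.
\end{rem}

\subsection{Invariance under Dehn twists}

\begin{prop}\label{prop:three}
The representation $\rho$ factors through $B(\Sigma_3,3)$. The linear part of
every essential simple closed curve has order exactly three.
\end{prop}

\begin{proof}
Every essential simple closed curve on $\Sigma_3$ is the image of $a_1$ or $z_1$
under a mapping class. So it is enough to show that $\rho\circ\varphi$ is
conjugate to $\rho$ for every mapping class $\varphi$. By Lickorish's theorem
\cite[Thm 4.13]{FM}, the mapping class group is generated by the twists about the
$a_i$, the $b_i$, $\ab_1a_2$ and $\ab_2a_3$. By Remark~\ref{rem:cyclic}, we need
only consider (M1) and (M3).

\emph{The moves} (M1). The operator $\operatorname{diag}(1,1,\zeta)$ conjugates
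$(\mathsf a,\mathsf b)$ to $(\mathsf a,\mathsf{ba})$. The operator which is
$\zeta^2$ on the $\zeta$-eigenspace of $\mathsf b$, and $1$ on its other two
eigenspaces, conjugates $(\mathsf a,\mathsf b)$ to $(\mathsf{ab},\mathsf b)$.
Both operators fix $\xi$. Acting on the $i$th factor, they fix $o_1,o_2,o_3$, and
so they give the required conjugations.

\emph{The move} (M3). The linear part of $c=\ab_1a_2$ acts on
$e_j\otimes e_k\otimes W$ by $\zeta^{1-j+k}$. Let $\theta$ be the linear map which
is $\zeta^2$ on its $\zeta^2$-eigenspace and $1$ on its other two eigenspaces. On
linear parts, conjugation by $\theta$ fixes $a_1,a_2,a_3,b_3$, and it sends $b_1$
to $cb_1$ and $b_2$ to $b_2c^{-1}$. Also $\theta o_3=o_3$. After the move, the
first two handle groups are $\gen{a_1,cb_1}$ and $\gen{\ab_2,cb_2^{-1}}$. It
remains to check that they fix $\theta o_1$ and $\theta o_2$, respectively.

For $j,k\in\{0,1\}$ put $f_{jk}=(-\zeta^2)^{j+k}e_j\otimes e_k\otimes\xi$. We use
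coordinates with respect to $(f_{00},f_{01},f_{10},f_{11})$, and we omit $\rho$
from the notation. Then
$$\Xi=(1,1,1,1),\qquad\theta\,\Xi=(1,\zeta^2,1,1)=\Xi+(\zeta^2-1)f_{01}.$$
The linear parts of $a_1$ and $\ab_2$ fix $f_{01}$. Therefore $a_1$ fixes
$\theta o_1$, and $\ab_2$ fixes $\theta o_2$.

On the span of the $f_{jk}$, the linear parts of $\ab_1$ and $a_2$ are
$\operatorname{diag}(\zeta,\zeta,1,1)$ and $\operatorname{diag}(1,\zeta,1,\zeta)$.
Composing the two affine maps gives
$$c(v)=\operatorname{diag}(\zeta,\zeta^2,1,\zeta)\,v+(1-\zeta)(-\zeta,0,0,1).$$
The linear part of $b_1$ sends $f_{01}$ to $-\zeta f_{11}$, and that of $b_2^{-1}$
sends $f_{01}$ to $-\zeta^2f_{00}$. Hence
\begin{align*}
b_1(\theta o_1)&=-\zeta\,(1,1,1,\zeta),
 & cb_1(\theta o_1)&=-\zeta\,(1,\zeta^2,1,1)=\theta o_1,\\
b_2^{-1}(\theta o_2)&=(-2\zeta,1,1,1),
 & cb_2^{-1}(\theta o_2)&=(1,\zeta^2,1,1)=\theta o_2.
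\end{align*}
This completes the proof.
\end{proof}

\section{The orders of the finite groups}\label{sec:order}

In the first three subsections $\Sigma=\Sigma_g$ is closed, $g\ge2$, and
$B=B(\Sigma_g,3)$. Let $L=\bigoplus_kL_k$ be the graded Lie ring with
$L_k=\gamma_kB/\gamma_{k+1}B$. It is a Lie algebra over $\F_3$, generated by
$L_1=H:=H_1(\Sigma_g;\F_3)$. The mapping class group maps onto $\Sp(H)$, so
$\Sp(H)$ acts on $L$, and every symplectic basis of $H$ comes from a standard
system. We call the vectors $a_i,b_i$ of such a basis \emph{letters}, and we put
$\omega=\sum_ia_i\wedge b_i$.

\subsection{Degrees at most three}

\begin{lm}\label{lm:three}
The expression $[[x,y],w]$ is alternating in $x,y,w\in H$. We have
$B/\gamma_4B=\pi/\pi^3$, and this group has order $3^{\binom{2g+1}3-1}$.
\end{lm}

\begin{proof}
By Lemma~\ref{lm:cubes} we have $[[x,y],x]=0$ when $x\cdot y=1$. For $x\ne0$ such
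vectors $y$ span $H$, which proves the first statement. Thus $L_2$ and $L_3$ are
quotients of $\Lambda^2H/\gen\omega$ and $\Lambda^3H/(\omega\wedge H)$.

By the theorem of Levi and van der Waerden \cite{LW}, the free group of exponent
three on $2g$ generators has class three, with lower central quotients $H$,
$\Lambda^2H$ and $\Lambda^3H$. In it, the normal closure of the surface relator
is generated by the relator and by $\omega\wedge H\cong H$. So $\pi/\pi^3$ has
order $3^d$, where $d=2g+\binom{2g}2-1+\binom{2g}3-2g$. It is a quotient of
$B/\gamma_4B$, whose order is at most $3^d$ by the first paragraph.
\end{proof}

\subsection{Degrees four and five}

\begin{prop}\label{prop:upper}
Let $g\ge4$. If $3\nmid g$, then $L_4=0$. If $3\mid g$, then
$\dim L_4\le\binom{2g}2-2$ and $L_5=0$.
\end{prop}

\begin{proof}
Put $f(x,y,w,t)=[[[x,y],w],t]$. It is alternating in its first three arguments.

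\emph{Step 1: Relations.} By Lemma~\ref{lm:basic}(1), the element $\ab$ commutes
with $[w,a]$ for all $w\in\gamma_2F$. Taking leading terms, and using the
alternation when $x=t$ or $y=t$, we get
\begin{equation}\label{eq:tt}
f(x,y,t,t)=0\qquad\text{if }x,y\perp t.
\end{equation}
We polarize this equation, and we expand $[[x,y],[w,t]]=-[[w,t],[x,y]]$ by the
Jacobi identity. The result is
\begin{equation}\label{eq:swap}
f(x,y,w,t)=-f(x,y,t,w)=-f(w,t,x,y)\qquad\text{if }x,y\perp w,t.
\end{equation}
If the four arguments are mutually orthogonal, then $f$ is alternating in all of
them, and \eqref{eq:swap} shows that it vanishes.

For $\varepsilon=\pm1$, apply \eqref{eq:tt} with $x=b_1-\varepsilon b_3$, $y=a_2$
and $t=a_1+\varepsilon a_3$. Adding the two equations gives
$$f(b_1,a_2,a_1,a_1)=f(b_3,a_2,a_1,a_3)+f(b_3,a_2,a_3,a_1).$$
By the alternation and \eqref{eq:swap}, this becomes
\begin{equation}\label{eq:two}
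f(a_1,b_1,a_2,a_1)=2f(a_3,b_3,a_2,a_1).
\end{equation}
Let $x,t$ be letters from two different handles. It follows from \eqref{eq:two}
that $Y(x,t):=f(a_i,b_i,x,t)$ is the same for all the remaining handles $i$. We
have $Y(t,x)=-Y(x,t)$. For $i\ne j$ put $Y_{ij}=f(a_i,b_i,a_j,b_j)=-Y_{ji}$.

\emph{Step 2: Generators of $L_4$.} Consider a value of $f$ on four letters. It
vanishes unless the letters are $a_i,b_i,x,t$ in some order. If $x$ and $t$ lie
outside the $i$th handle, then by \eqref{eq:swap} the value is
$\pm f(a_i,b_i,x,t)$. If exactly one of them lies in that handle, then the value
is $0$ or $\pm Y(x,t)$, by \eqref{eq:two}. If both do, it is $0$. So $L_4$ is
spanned by the $Y_{ij}$ and by $\binom{2g}2-g$ elements $Y(x,t)$.

For distinct $i,j,k$ we have
$$Y_{ij}-Y_{ik}=f(a_i,b_i,a_j+a_k,b_j-b_k)+Y(a_j,b_k)-Y(a_k,b_j).$$
The first term on the right has the form $Y(x,t)$ after a change of symplectic
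basis in the handles $j$ and $k$. So the right side does not depend on $i$, and
neither does $Y_{ij}+Y_{jk}+Y_{ki}$. This sum is alternating in $i,j,k$, and there
are at least four indices, so it is zero.

This has two consequences. First, $Y_{jk}=Y_{ik}-Y_{ij}$, so $L_4$ is spanned by
the $\Sp(H)$-translates of $Y(a_1,a_2)$. Second, the $Y_{ij}$ are combinations of
the $g-1$ elements $Y_{i1}$. The surface relation $\sum_i[a_i,b_i]=0$ gives
$\sum_{i\ne1}Y_{i1}=0$. Hence $\dim L_4\le\binom{2g}2-2$.

The surface relation and \eqref{eq:two} also give
$$0=\sum_if(a_i,b_i,a_2,a_1)=\bigl(2+0+(g-2)\bigr)Y(a_2,a_1)=g\,Y(a_2,a_1).$$
So $L_4=0$ if $3\nmid g$.

\emph{Step 3: Degree five.} Now let $g\ge6$, and write $z_i=[a_i,b_i]\in L_2$. The
move (M4) followed by (M1) gives an automorphism $\psi$ of $\pi$ with
$\psi(b_1)=\ab_1z_2\ab_1^{-1}b_1$. It acts trivially on homology and fixes all the
handles after the second. The rule $x\mapsto\psi(x)x^{-1}$ induces a derivation of
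$L$ of degree one. By symmetry, for all $l\ne i$ there is a derivation $D$ with
$Db_l=z_i$ which kills the letters outside the handles $l$ and $i$.

It suffices to show that $[Y(a_1,a_2),t]=0$ for each letter $t$. Choose distinct
handles $l,i,j$, other than the first two and the one containing $t$. Then
$$[Y(a_1,a_2),t]=[[[z_i,a_1],a_2],t]=D\,f(b_l,a_1,a_2,t).$$
If $t\ne b_1,b_2$, then $f(b_l,a_1,a_2,t)=0$, and we are done. If $t=b_2$, then
$$f(b_l,a_1,a_2,b_2)=-Y(b_l,a_1)=-[[z_j,b_l],a_1],$$
so $[Y(a_1,a_2),b_2]=-[[z_j,z_i],a_1]$. Interchanging $i$ and $j$ changes the sign
of the right side only, so both sides vanish. The case $t=b_1$ is symmetric.
\end{proof}

\subsection{The central extension when $3\mid g$}

The lower bound uses a truncation modulo three of a symplectic expansion in the
sense of Massuyeau \cite{Ma}. Constraints such as Equation~\eqref{eq:simple} below,
on the expansion of a simple curve, appear in the work of Kawazumi and Kuno
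\cite{KK}. We prove what we need directly.

\begin{prop}\label{prop:lower}
If $3\mid g$, then $\gamma_4B$ maps onto $(\Z/3)^{\binom{2g}2-2}$.
\end{prop}

\begin{proof}
Let $R$ be the tensor algebra of $H$ modulo terms of degree at least five. Let
$\hat\pi$ be the free group on the $a_i,b_i$, and let $r=z_1\cdots z_g$. Define
$\theta:\hat\pi\to R^\times$ by
$$\theta(a_i)=1+a_i+\tfrac12a_i^2+\tfrac12[a_i,b_i],\qquad
\theta(b_i)=1+b_i+\tfrac12b_i^2-\tfrac12[a_i,b_i],$$
where brackets in $R$ are Lie brackets. For $\gamma\in\hat\pi$ with class $x\in H$,
we have $\theta(\gamma)=1+x+\frac12x^2+w(\gamma)+\cdots$ with
$w(\gamma)\in[H,H]=\Lambda^2H$. In characteristic three it follows that
\begin{equation}\label{eq:cube}
\theta(\gamma^3)-1=x^3+(x^2w+xwx+wx^2),\qquad w=w(\gamma).
\end{equation}
The part of $\theta(r)$ of degree two is $\Omega=\sum_i[a_i,b_i]$. The part of
degree three is
\begin{equation}\label{eq:deg3}
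\sum_i\Bigl([w(a_i),b_i]+[a_i,w(b_i)]+\tfrac12[a_i+b_i,[a_i,b_i]]\Bigr),
\end{equation}
and it vanishes by our choice of $\theta$.

Let $\iota_x(y\wedge y')=(x\cdot y)y'-(x\cdot y')y$. Every nonseparating simple
closed curve is represented by an element $\gamma=\varphi(a_1)$, where $\varphi$ is
an automorphism of $\hat\pi$ fixing $r$. We claim that
\begin{equation}\label{eq:simple}
x\wedge\iota_xw(\gamma)=0
\end{equation}
for such $\gamma$. Since $\varphi(r)=r$, the expression \eqref{eq:deg3} also
vanishes when it is formed from the generators $\varphi(a_i),\varphi(b_i)$. Rename
these $a_i,b_i$, and let $y$ be a letter other than $a_1,b_1$. The coefficient of
$b_1b_1y$ in \eqref{eq:deg3} is, up to sign, the coefficient of $b_1\wedge y$ in
$w(a_1)$. Hence $\iota_{a_1}w(a_1)$ is a multiple of $a_1$, as claimed.

Define a linear map $\ell:H^{\otimes4}\to\Lambda^2H/\gen\omega$ by
$$\ell(y_1y_2y_3y_4)=(y_3\cdot y_4)\,y_1\wedge y_2-(y_1\cdot y_2)\,y_3\wedge y_4.$$
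For $x,t\in H$ and $w\in[H,H]$, direct substitution gives
\begin{gather*}
\ell(x^3t)=\ell(tx^3)=\ell(x\Omega t)=0,\qquad
\ell(xt\Omega)=-\ell(\Omega xt)=2g\,x\wedge t=0,\\
\ell(x^2w+xwx+wx^2)=2\,x\wedge\iota_xw.
\end{gather*}
Extend $\ell$ to $R$ so that it vanishes in degrees $0$, $1$ and $3$, and so that
$\ell(\theta(r)-1)=0$. This is possible because $\Omega\neq0$. Let $J$ be the ideal
generated by $\theta(r)-1$ and by the elements $\theta(\varphi(a_1)^3)-1$. The
formulas above, together with \eqref{eq:cube} and \eqref{eq:simple}, show that
$\ell(J)=0$.

A separating curve has $x=0$, so $\theta$ already kills its cube. Therefore
$\theta$ induces a homomorphism $B\to(R/J)^\times$, and
$\gamma\mapsto\ell(\theta(\gamma)-1)$ is a homomorphism on $\gamma_4B$. Since
$[[w,x],x]=x^2w+xwx+wx^2$ in $R$, its image contains every $x\wedge y$ with
$x\cdot y=0$. These elements span the kernel of the intersection form
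$\Lambda^2H\to\F_3$. That kernel contains $\omega$, so its image in
$\Lambda^2H/\gen\omega$ has dimension $\binom{2g}2-2$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:engel}]
The first two statements are Corollary~\ref{crl:solv} and
Proposition~\ref{prop:nilp}. A nilpotent group generated by finitely many elements
of finite order is finite. By Proposition~\ref{prop:three} the Engel quotient
$B(\Sigma_3,3)$ is infinite, so it is not nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Virtual nilpotence is Corollary~\ref{crl:solv}. For $g\ge4$ the group is nilpotent
by Lemma~\ref{lm:cubes} and Proposition~\ref{prop:nilp}, and hence it is finite. For
$\Sigma_2$, the element $z_1=z_2^{-1}$ is central in every standard system. By
Lemma~\ref{lm:abelian} the group has class at most two, so it is finite. In the
other cases with $g+p\le2$, it is cyclic of order at most three or is covered by
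Lemma~\ref{lm:cubes}.

Each of $\Sigma_{0,3}$, $\Sigma_{1,2}$, $\Sigma_{2,1}$ and $\Sigma_{3,0}$ embeds in
$\Sigma_3$ so that its fundamental group contains $z_1$ and $z_2$. Restricting
$\rho$ shows that $B(\Sigma_{g,p},3)$ is infinite when $g+p=3$. Capping a boundary
component gives a surjection $B(\Sigma_{g,p+1},3)\to B(\Sigma_{g,p},3)$, and this
settles the remaining cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Part (3) is contained in Theorem~\ref{thm:all}. For $g\ne3$ we have just seen that
$B$ is nilpotent, and that its class is at most two if $g=2$. If $3\nmid g$, then
$\gamma_4B=1$ by Proposition~\ref{prop:upper}, and (1) follows from
Lemma~\ref{lm:three}. If $3\mid g$ and $g\ge6$, then $\gamma_5B=1$. So
$\gamma_4B=L_4$ is central, and its dimension is $\binom{2g}2-2$ by
Propositions~\ref{prop:upper} and~\ref{prop:lower}. Together with
Lemma~\ref{lm:three}, this proves (2).
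\end{proof}

\begin{proof}[Proof of Corollary~\ref{crl:cover}]
Let $K\subseteq\pi$ be the group of the cover. The subgroup of $K$ generated by the
lifts contains the kernel of $\pi\to B(\Sigma_g,3)$. For $g\ne3$ it therefore has
finite index, and it spans $H_1(K;\Q)$.

For $g=3$, let $K$ be the kernel of the linear part of $\rho$. The quotient is the
Heisenberg group of order $3^7$ and exponent three. By Proposition~\ref{prop:three},
every lift of an essential simple closed curve is the cube of that curve, so $\rho$
kills it. The group $\rho(K)$ is a nonzero group of translations. It is invariant
under an irreducible linear group containing the scalar $\zeta$, so it spans
$W^{\otimes3}=\C^{27}$ over the reals. Hence the lifts span a subspace of
codimension at least $54$.
\end{proof}

\end{document}
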